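\documentclass[aps,prl,reprint,nofootinbib,floatfix]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm,booktabs,hyperref}
\newcommand{\mb}{\bar\mu}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Strong-Field Inspirals and a Sub-Kilometer Astrophysical Bound in $R^2$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $f(R)=R+aR^2$ gravity, a scalar of mass $m_s$ mediates a force of range $\lambda_s=\sqrt{6a}$. The strongest astrophysical limit reported so far, $a\lesssim6.2\times10^6\,\mathrm m^2$, was obtained from binary neutron stars with a point-particle phase of leading post-Newtonian (PN) order. We improve both the phase and the limit. We derive the short-range phase correction in closed form, through relative 1.5PN order, to all orders in $GMm_s$ and for stars of any compactness and size. Near the published limit, spacetime curvature reduces the signal by a factor of about three, so that limit is probably somewhat too strong. We then compare published masses of the asteroid Bennu and of the Moon measured at different orbital distances. This gives $a<7.5\times10^3\,\mathrm m^2$, or $m_s>9\times10^{-10}\,\mathrm{eV}$, at $95\%$ confidence. The new bound is about 800 times tighter in $a$ and uses no terrestrial measurement of gravity.
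\end{abstract}

\maketitle

\textbf{\textit{Introduction.}}
Adding a term $aR^2$ to the Einstein--Hilbert action gives general relativity (GR) one extra degree of freedom, a massive scalar coupled to the trace of the stress tensor~\cite{Starobinsky,Sotiriou}. Neutron stars (NSs) source this field. The resulting attraction speeds up a binary neutron-star (BNS) inspiral and shifts the phase of its gravitational waves (GWs)~\cite{Sagunski}.

Gupta and Sagunski~\cite{GS} recently searched for this shift in GW170817 and GW190425, using the effective-field-theory waveform of Ref.~\cite{Diedrichs}. They found $a\lesssim6.2\times10^6\,\mathrm m^2$, or $\lambda_s\lesssim6.1\,$km. The best earlier astrophysical limit, from Gravity Probe B, was $a\lesssim5\times10^{11}\,\mathrm m^2$~\cite{Naf}. Laboratory and geophysical experiments give much stronger limits~\cite{Kapner,Adelberger}. So does the comparison of white-dwarf structure with the laboratory value of $G$~\cite{Blinnikov}. Like Ref.~\cite{GS}, we consider bounds that need no measurement of gravity on Earth.

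The analysis of Ref.~\cite{GS} treats the stars as weakly gravitating points and keeps the scalar force at leading post-Newtonian (PN) order. Kumaran and Lopes~\cite{KL} have since computed NS charges in this theory, with emphasis on ranges of 30--300 km. Other analytic treatments of massive scalars keep the flat-space Yukawa force~\cite{Wu} or add its first PN correction~\cite{Diedrichs,vG}. Short ranges have been studied numerically in a different scalar-tensor theory~\cite{Kuan}. We know of no analytic phase that applies when $\lambda_s$ is comparable to the gravitational radius of the binary, which is where the limit lies.

In this Letter, we derive that phase. It supersedes the point-particle formula at short range and indicates that present GW data reach only $\lambda_s\approx7$--$8\,$km. We then lower the astrophysical limit to $\lambda_s\approx0.21\,$km with a much smaller source, the asteroid Bennu. The method is the classical comparison of $GM$ at two distances~\cite{Talmadge,Adelberger}. Bennu's heliocentric orbit has been used to test forces of far longer range~\cite{Tsai}, but we know of no earlier bound on $a$ from motion around the asteroid itself.

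We set $G=c=\hbar=1$ except in measured values of $GM$, and write $\mu\equiv m_s=1/\lambda_s$.

\textbf{\textit{Finite-range forces between compact stars.}}
Consider nonspinning stars of masses $m_1$ and $m_2$ on a circular orbit of angular frequency $\Omega$. Define
\begin{gather}
M=m_1+m_2,\qquad \nu=m_1m_2/M^2,\nonumber\\
x=(M\Omega)^{2/3},\qquad \mb=M\mu,\qquad z=\mb/x .
\end{gather}
At Newtonian order, $z$ is the separation $r$ in units of $\lambda_s$.

The usual PN counting holds $z$ fixed and so treats $\mb=zx$ as small. For GW170817 with $\lambda_s=6.1\,$km, however, $\mb=0.66$. The scalar decays with proper distance, which exceeds $r$ by a length of order $M\ln(r/M)$. The exponent of the Yukawa factor therefore changes by an amount of order unity. In addition, each star is about twice as large as $\lambda_s$.

We accordingly expand in $x$ while holding $\mb$ and the stellar structure fixed. The interaction is then exponentially small and can be computed from the overlap of the two scalar tails between the stars. The idea comes from the Holstein--Herring treatment of molecular exchange energies~\cite{Herring} and from Manton's calculation of soliton forces~\cite{Manton}.

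\textbf{\textit{Neutron-star charges in $R^2$ gravity.}}
With $\varphi=\frac{\sqrt3}{2}\ln(1+2aR)$, the Einstein-frame action is~\cite{Sotiriou}
\begin{align}
S={}&\frac1{16\pi}\int d^4x\sqrt{-g_*}\,\big[R_*-2(\partial\varphi)^2-V\big]\nonumber\\
&+S_{\rm matter}\big(e^{-2\varphi/\sqrt3}g^*_{\mu\nu}\big),
\label{eq:action}
\end{align}
where $V=(1-e^{-2\varphi/\sqrt3})^2/(4a)=2\mu^2\varphi^2+\dots$ and $\mu^2=1/(6a)$. Far from an isolated star of mass $m_A$, at harmonic radius $X$, the field is
\begin{equation}
\varphi\simeq\frac{m_A\sigma_A}{\sqrt3}\,\frac{e^{-\mu X}}{X}\,(2\mu X)^{-\mu m_A}.
\label{eq:tail}
\end{equation}
This defines the charge $\sigma_A$, which equals one for a weakly gravitating point mass. In general,
\begin{equation}
m_A\sigma_A=\int(\rho-3p)\,u\,N\,dV .
\label{eq:charge}
\end{equation}
Here $\rho$ and $p$ are the energy density and pressure, and $N$ and $dV$ are the lapse and proper volume of the Jordan-frame solution. The kernel $u$ is the regular static, spherical solution of $\Box u=\mu^2u$ that tends to $(2\mu X)^{\mu m_A-1}e^{\mu X}$.

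A kernel formula of this type was given for a test field in Ref.~\cite{KL}. On the full stellar solution it is exact (Sec.~\ref{s:star}). Thus $\sigma_A$ contains all effects of pressure, stellar size and scalar self-interaction on the force.

\textbf{\textit{Gravitational-wave phase to all orders in $\mb$.}}
In Sec.~\ref{s:int} we show that the two tails contribute the Lagrangian
\begin{equation}
L_{\rm int}=\frac{m_1m_2\sigma_1\sigma_2}{3}\,\frac{x}{M}\Big[1-\Big(1-\frac\nu6\Big)x\Big]e^{-\mu\ell}.
\label{eq:L}
\end{equation}
The length $\ell$ is the proper separation of the stars in the corotating frame, with its zero fixed by Eq.~\eqref{eq:tail}:
\begin{equation}
\frac{\ell}{M}=\frac1x+\ln2z-1+\frac\nu3-\Big(\frac32-\frac{37}{12}\nu-\frac{\nu^2}{9}\Big)x .
\label{eq:ell}
\end{equation}
The relative error of $L_{\rm int}$ is $O(x^2)$. Here and below, error terms may contain powers of $\ln x$. Because $\ell$ appears in the exponent, a 1PN result for $L_{\rm int}$ requires the 2PN geometry of the binary.

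We write the waveform as $\tilde h=\mathcal A\,e^{i\Psi_{\rm GR}+i\Delta\Psi}$, with GW frequency $f=\Omega/\pi$. To first order in $L_{\rm int}$, energy balance gives (Sec.~\ref{s:phase})
\begin{align}
\Delta\Psi=\frac{5\,\mathcal C}{48\nu}\sum_kP_k\bigg[&\frac{\Gamma(k+\frac52-\mb,z)}{\mb^{5/2}}\nonumber\\
&-\frac{x^{3/2}\,\Gamma(k+4-\mb,z)}{\mb^{4}}\bigg],
\label{eq:phase}
\end{align}
where $\Gamma$ is the upper incomplete gamma function and
\begin{equation}
\mathcal C=\tfrac13\,\sigma_1\sigma_2\,2^{-\mb}\,e^{\mb(1-\nu/3)} .
\end{equation}
The $P_k$, with $k=2,1,\frac12,0$, are the coefficients of
\begin{align}
P(z)&=2z^2+\kappa z-8\pi\mb^{3/2}z^{1/2}+1,\label{eq:P}\\
\kappa&=1+\Big(\frac{1583}{168}+\frac{37}{6}\nu\Big)\mb+\Big(3-\frac{37}{6}\nu-\frac{2}{9}\nu^2\Big)\mb^2 .\nonumber
\end{align}

Equation~\eqref{eq:phase} is complete through relative 1.5PN order and is not expanded in $\mb$. The constant in $P$ is of the size of the error terms. We keep it so that the limit $\mb\to0$ at fixed $z$, with $\sigma_A=1$, reproduces the conservative phase of Refs.~\cite{Diedrichs,GS} exactly.

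Dipole and quadrupole scalar radiation are absent, because $\mu\gg\Omega$. The tidal deformabilities depend on $a$~\cite{Yazadjiev}, but they enter $\Psi_{\rm GR}$ in the usual way, since the metric outside the scalar clouds is a vacuum solution of GR.

\textbf{\textit{Analysis of Bennu and the Moon.}}
Since NS centers remain tens of kilometers apart, an inspiral has little sensitivity to sub-kilometer ranges. An orbit around a small asteroid can probe them. There the field is weak and unscreened, and two mass elements at distance $d$ interact through the potential $-(1+\frac13e^{-\mu d})/d$~\cite{Naf}.

On a sphere of radius $r$ enclosing a body of mass $M_b$, the mean radial acceleration is $M_{\rm eff}(r)/r^2$, with~\cite{Berge}
\begin{gather}
M_{\rm eff}=M_b\big[1+\tfrac13F\,g(\mu r)\big],\qquad g(y)=(1+y)e^{-y},\nonumber\\
F=\frac1{M_b}\int\rho\,\frac{\sinh\mu s}{\mu s}\,d^3s\;\ge1 .
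\label{eq:Meff}
\end{gather}
Suppose that the mass is measured once at distances $r\le r_n$ and once at $r\ge r_f>r_n$. Because $g$ decreases, the ratio $\mathcal R$ of the near value to the far value obeys
\begin{equation}
\mathcal R\ge\frac{3+Fg(\mu r_n)}{3+Fg(\mu r_f)}\ge\frac{3+g(\mu r_n)}{3+g(\mu r_f)} .
\label{eq:ratio}
\end{equation}
The last expression does not depend on $G$, on the mass or on the interior of the body.

We use published mass estimates and do not refit the tracking data. As is usual in Keplerian tests, we assume that a fitted mass lies within the range of $M_{\rm eff}(r)$ over the distances sampled. For a spherical body this is exact on a circular orbit, where $\Omega^2r^3=M_{\rm eff}$. It also holds for a weakly deflected flyby, whose impulse is an average of $M_{\rm eff}$ with positive weights.

Bennu is nearly spherical, with a mean radius of $0.24\,$km. The OSIRIS-REx spacecraft first weighed it in the Preliminary Survey flybys, whose closest approaches were about $7\,$km~\cite{Leonard}. The result was~\cite{Scheeres}
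\begin{equation}
GM_{\rm far}=4.892\pm0.006\ \mathrm{m^3\,s^{-2}} .
\end{equation}
The later Orbital B and Recon B phases used orbits of radius about $0.9$ and $1.2\,$km, together with closer passes. They gave~\cite{Goossens}
\begin{equation}
GM_{\rm near}=4.89256\pm0.00035\ \mathrm{m^3\,s^{-2}} .
\end{equation}
Hence $\mathcal R-1=(0.11\pm1.23)\times10^{-3}$, and $\mathcal R-1<2.2\times10^{-3}$ at $95\%$ one-sided confidence. We take $r_f=7\,$km and, conservatively, $r_n=1.5\,$km.

For longer ranges we use the Moon. The GRAIL primary mission, flown within $1850\,$km of the lunar center, found $GM=4902.80\,\mathrm{km^3\,s^{-2}}$~\cite{Konopliv}. The earlier ephemeris value, from Earth--Moon dynamics, agrees to all these digits~\cite{Williams}. We need only the loose tolerance $\mathcal R-1<10^{-5}$.

\textbf{\textit{Results.}}
Equation~\eqref{eq:ratio} excludes the first two intervals in Table~\ref{tab} (see Sec.~\ref{s:excl}). They overlap each other and the range excluded by Gravity Probe B. Together they give
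\begin{equation}
a<7.5\times10^3\,\mathrm m^2
\label{eq:bound}
\end{equation}
at $95\%$ confidence. Equivalently, $\lambda_s<0.212\,$km and $m_s>9.3\times10^{-10}\,$eV. This improves the limit of Ref.~\cite{GS} by a factor of about 800 in $a$ and 29 in $m_s$.

\begin{table}[t]
\caption{Scalar ranges excluded by orbital measurements.}
\label{tab}
\begin{tabular}{ll}
\toprule
Measurement & Excluded $\lambda_s$ (km)\\
\midrule
Bennu (this work) & $0.212$ to $45$\\
Moon (this work) & $25$ to $10^4$\\
Gravity Probe B~\cite{Naf} & above $1.7\times10^3$\\
\bottomrule
\end{tabular}
\end{table}

The bound depends only logarithmically on the error budget. If unmodeled systematics made the Bennu tolerance ten times larger, the excluded interval would still run from $0.35$ to $12\,$km, into the region that GW data exclude. The limit would then be $a\lesssim2\times10^4\,\mathrm m^2$.

The new phase also bears on the GW limit itself. Its correction to the chirp rate, divided by the point-particle correction, is
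\begin{equation}
\sigma_1\sigma_2\,(2z)^{-\mb}e^{\mb(1-\nu/3)}\,\frac{P(z)}{2z^2+z+1}.
\label{eq:supp}
\end{equation}
Take $M=2.74\,M_\odot$, $\nu=1/4$, $\lambda_s=6.1\,$km and $x=0.09$, which corresponds to $f\approx640\,$Hz. Then $z=7.3$, and Eq.~\eqref{eq:supp} equals $0.37\,\sigma_1\sigma_2$.

We have not solved for the stellar structure. Reference~\cite{KL} finds a long-range charge of $0.66$ for a $1.4\,M_\odot$ star, and a flat-space enhancement of about $1.3$ when the range is half the radius. This suggests $\sigma_1\sigma_2\sim0.7$. For $\sigma_1\sigma_2$ between $1$ and $0.5$, the signal that Ref.~\cite{GS} assigns to $6.1\,$km at this frequency requires $\lambda_s=7.1$--$8.1\,$km. The GW limit should therefore move to about $10^7\,\mathrm m^2$. This is a single-frequency estimate, and a revised posterior will require new parameter estimation. Equation~\eqref{eq:bound} does not depend on it.

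\textbf{\textit{Discussion.}}
We have obtained the inspiral phase of $R^2$ gravity in the regime where current detectors constrain the theory. The Yukawa interaction decays with the proper separation of the stars, and their interiors enter it only through the product $\sigma_1\sigma_2$. The derivation uses only the linear equation obeyed by the tails. It therefore carries over to any minimally coupled massive scalar that vanishes at infinity, including theories with spontaneous scalarization.

The tighter limit in Eq.~\eqref{eq:bound} is a weak-field result, and we do not claim a tighter limit from GW data. The two tests constrain the same constant $a$, because the $R^2$ scalar has no screening mechanism. In theories with screening they would be independent, and Eq.~\eqref{eq:phase} would give the strong-field test at short range. Both remain far weaker than torsion-balance experiments.

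Two further analyses suggest themselves. A Bayesian study can use Eq.~\eqref{eq:phase} with charges and tidal deformabilities computed from one equation of state. A direct Yukawa fit to the OSIRIS-REx tracking would remove our assumption about fitted masses. It could also include the particles ejected from Bennu~\cite{Chesley}, which pass much closer to the surface than the orbits used here.

\clearpage
\onecolumngrid
\setcounter{secnumdepth}{3}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
{\Large\bfseries SUPPLEMENTAL MATERIAL}
\end{center}

\section{Tail and charge of an isolated star}
\label{s:star}

Outside a star of mass $m$, the stress tensor of the scalar falls off as $e^{-2\mu X}$. Up to terms of that size, the Einstein-frame metric is Schwarzschild, with areal radius $X+m$ and lapse $N=\sqrt{(X-m)/(X+m)}$. We define the proper radial distance by $dl=dX/N$ and fix its additive constant by
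\begin{equation}
l(X)=X+m\ln(2\mu X)-\frac{m^2}{2X}+O(X^{-2}).
\label{s:l}
\end{equation}
The function $\psi=(X+m)\sqrt N\,\varphi$ obeys $d^2\psi/dl^2=(\mu^2+W)\psi$, where $W=m/X^3+O(X^{-4})$. The decaying solution is therefore
\begin{equation}
\varphi=\frac{m\sigma}{\sqrt3}\,\frac{e^{-\mu l}}{(X+m)\sqrt N}\Big[1+\frac{m}{4\mu X^2}+\dots\Big],
\label{s:tail}
\end{equation}
in agreement with Eq.~\eqref{eq:tail}.

In the Jordan frame, $\Phi=2aR$ satisfies the exact trace equation $(\Box-\mu^2)\Phi=-\frac{8\pi}{3}(\rho-3p)$. Green's identity with the homogeneous solution $u$ gives
\begin{equation}
\oint N\,(u\,\partial_n\Phi-\Phi\,\partial_nu)\,dA=-\frac{8\pi}{3}\int(\rho-3p)\,u\,N\,dV .
\end{equation}
At large radius $\Phi\to2\varphi/\sqrt3$, so the left side tends to $-8\pi m\sigma/3$. This is Eq.~\eqref{eq:charge}.

\section{Interaction Lagrangian}
\label{s:int}

\subsection{Reduction to a surface integral}

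Away from the stars, and to every power of $x$, the Einstein-frame metric solves the vacuum equations of GR. Through 2PN order it is the point-mass metric, which depends on the stars only through $m_A$~\cite{Damour}. The conservative circular solution has a helical Killing vector $k=\partial_t+\Omega\,\partial_\phi$. Let $\cN^2=-k^2$, and let $h_{ab}=g^*_{ab}+k_ak_b/\cN^2$ be the metric on the space of Killing orbits, with covariant derivative $\nabla$. Between the stars, a corotating scalar obeys
\begin{equation}
\nabla_a(\cN\,\nabla^a\varphi)=\mu^2\cN\varphi .
\label{s:KG}
\end{equation}
Harmonics of order $n>\mu/\Omega=\mb x^{-3/2}$ could radiate. Their amplitudes are of order $x^{n/2}$ up to a factor exponential in $n$, which is negligible compared with $e^{-z}$.

Let $\varphi_A$ be the field of star $A$ on this background. Divide space into regions $V_1$ and $V_2$ by a surface $\Sigma$ midway between the stars, with unit normal $n$ pointing toward star 2. We evaluate the action~\eqref{eq:action} on $\varphi_1+\varphi_2$. The corrections that this configuration omits, including those to the metric, the fluid and the orbital radius, affect the action only at second order, because it is stationary.

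In $V_1$, the field $\varphi_2$ is a small variation of a solution. The term linear in $\varphi_2$ is thus the boundary term $-(4\pi)^{-1}\int_\Sigma\cN\varphi_2\,\partial_n\varphi_1\,dA$, however nonlinear the interior of star 1 may be. The term quadratic in $\varphi_2$ completes the self-action of star 2. It differs from its free form only by terms proportional to $\varphi_1\varphi_2^2$, or to $\varphi_2^2$ near star 1, and both are exponentially smaller than the linear term. Treating $V_2$ in the same way gives
\begin{equation}
L_{\rm int}=\frac1{4\pi}\int_\Sigma\cN\,(\varphi_1\partial_n\varphi_2-\varphi_2\partial_n\varphi_1)\,dA .
\label{s:wronskian}
\end{equation}
By Eq.~\eqref{s:KG}, this integral is unchanged when $\Sigma$ is moved.

\subsection{Evaluation of the integral}

The field $\chi=\sqrt\cN\,\varphi$ obeys $\nabla^2\chi=(\mu^2+w)\chi$, where $w=\cN^{-1/2}\nabla^2\cN^{1/2}$. Its WKB solutions are $\chi_A=B_Ae^{-\mu l_A}$, with $|\nabla l_A|=1$ and $\nabla\cdot(B_A^2\nabla l_A)=0$.

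In the overlap region $m_A\ll X\ll r$, we have $\cN=\cN_AN$, where $\cN_A$ is the redshift factor of the star. Matching to Eq.~\eqref{s:tail} makes $l_A$ the distance from star $A$, normalized as in Eq.~\eqref{s:l}.

The axis joining the stars is a geodesic of $h_{ab}$, by symmetry. On it,
\begin{equation}
B_A=\frac{m_A\sigma_A}{\sqrt3}\sqrt{\frac{\cN_A}{\xi_{A\parallel}\,\xi_{A\perp}}}.
\end{equation}
Here $\xi_{Ai}$ are the Jacobi fields parallel and perpendicular to the orbital plane, normalized to the areal radius $X+m_A$ near star $A$.

Let a prime denote the derivative with respect to proper length along the axis, directed toward star 2. At transverse distances $b_i$ from the axis,
\begin{equation}
l_1+l_2=\ell+\frac12\sum_i\frac{\cD_i\,b_i^2}{\xi_{1i}\,\xi_{2i}}+\dots,\qquad
\cD_i=\xi_{1i}'\xi_{2i}-\xi_{1i}\xi_{2i}' .
\end{equation}
Both $\ell$ and $\cD_i$ are constant along the axis. The integrand of Eq.~\eqref{s:wronskian} is $2\mu\chi_1\chi_2$ at leading order, and the Gaussian integral gives
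\begin{equation}
L_{\rm int}=\frac{m_1m_2\sigma_1\sigma_2}{3}\sqrt{\frac{\cN_1\cN_2}{\cD_\parallel\cD_\perp}}\;e^{-\mu\ell}\,\big[1+O(x^2)\big].
\label{s:master}
\end{equation}

To see why the error is $O(x^2)$, note that Eq.~\eqref{s:master} is exact for static sources in flat space. Each correction to the WKB or Gaussian approximation therefore contains a factor $1/\mu$ and a factor of the curvature or of $w$. The latter are of order $M/r^3\sim\Omega^2$, so the correction is of order $\Omega^2r/\mu\sim x^2/\mb$. Contributions from the neighborhood of a star are already contained in Eq.~\eqref{s:tail}, and tidal distortion of the stars is $O(x^3)$. Radiation reaction is odd under $(t,\phi)\to(-t,-\phi)$ while $\ell$ is even, so it adds no term of order $x^{3/2}$.

\subsection{Proper separation}

In harmonic coordinates, the 2PN spatial metric is~\cite{BFP}
\begin{align}
g_{ij}=\delta_{ij}+\bigg\{&\delta_{ij}\bigg[\frac{2m_1}{r_1}-\frac{m_1(\bm n_1\cdot\bm v_1)^2}{r_1}+\frac{m_1^2}{r_1^2}
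+m_1m_2\Big(\frac{2}{r_1r_2}-\frac{r_1}{2r^3}+\frac{r_2^2}{2r_1r^3}-\frac{5}{2r_1r}+\frac{4}{rS}\Big)\bigg]
+\frac{4m_1}{r_1}v_1^iv_1^j+\frac{m_1^2}{r_1^2}n_1^in_1^j\nonumber\\
&-4m_1m_2\,n_{12}^in_{12}^j\Big(\frac1{S^2}+\frac1{rS}\Big)
+\frac{4m_1m_2}{S^2}\Big(n_1^{(i}n_2^{j)}+2n_1^{(i}n_{12}^{j)}\Big)+(1\leftrightarrow2)\bigg\}.
\label{s:metric}
\end{align}
Here $r_A\bm n_A$ points from star $A$ to the field point, $r\bm n_{12}$ points from star 2 to star 1, and $S=r_1+r_2+r$.

Between the stars on the axis, $r_1+r_2=r$ and $\bm n_2=-\bm n_1=\bm n_{12}$. The velocities are transverse there, and $k_a$ has no axial component. With $U=m_1/r_1+m_2/r_2$, the axial component of $h_{ab}$ is
\begin{equation}
1+2U+\frac{2m_1^2}{r_1^2}+\frac{2m_2^2}{r_2^2}+\frac{2m_1m_2}{r_1r_2}-\frac{10m_1m_2}{r^2},
\end{equation}
whose square root gives
\begin{equation}
\frac{dl}{dr_1}=1+U+\frac{m_1^2}{2r_1^2}+\frac{m_2^2}{2r_2^2}-\frac{5m_1m_2}{r^2}.
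\label{s:dl}
\end{equation}

Near star 1, the component of Eq.~\eqref{s:metric} normal to the orbital plane is $1+2U+m_1^2/r_1^2+2m_1m_2/(r_1r)$. The areal radius is therefore $r_1(1+m_2/r)+m_1$, which identifies $X_1=r_1(1+m_2/r)$.

We integrate Eq.~\eqref{s:dl} between the two overlap regions and add $l(X_1)+l(X_2)$ from Eq.~\eqref{s:l}. The dependence on the matching points cancels. Each term $m_A\ln X_A$ leaves $m_1m_2/r$, so that
\begin{equation}
\ell=r+M\ln(2\mu r)-\frac{m_1^2+m_2^2}{2r}-\frac{5m_1m_2}{r}+\frac{2m_1m_2}{r}
=r+M\ln(2\mu r)-\frac{M^2}{2r}(1+4\nu).
\label{s:ellr}
\end{equation}
For circular orbits, $M/r=x\,[1+(1-\frac\nu3)x+(1-\frac{65}{12}\nu)x^2]$~\cite{Blanchet}, or
\begin{equation}
\frac rM=\frac1x-1+\frac\nu3+\Big(\frac{19}{4}\nu+\frac{\nu^2}{9}\Big)x .
\label{s:r}
\end{equation}
Substituting this into Eq.~\eqref{s:ellr} gives Eq.~\eqref{eq:ell}.

\subsection{Prefactor}

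At 1PN order, $h_{ij}=(1+2U)\delta_{ij}+\beta_i\beta_j$, where $\bm\beta$ is the velocity field of rigid rotation. The two perturbations contribute additively to the curvature.

The term $2U\delta_{ij}$ gives the Jacobi equation $\xi''=(m_1/r_1^3+m_2/r_2^3)\,\xi$ in both transverse directions, with $dl=(1+U)\,dr_1$. Its solutions with the required normalization are
\begin{equation}
\xi_1=r_1+m_1+\frac{m_2}{2}\Big(\frac r{r_2}-\frac{r_2}{r}\Big),\qquad
\xi_2=r_2+m_2+\frac{m_1}{2}\Big(\frac r{r_1}-\frac{r_1}{r}\Big).
\end{equation}
Their Wronskian is $r+M$.

Rotation gives the orbital plane the metric $d\varrho^2+\varrho^2d\phi^2/(1-\Omega^2\varrho^2)$, with Gaussian curvature $-3\Omega^2$ at leading order. It adds $3\Omega^2\xi_\parallel$ to $\xi_\parallel''$ and so multiplies $\cD_\parallel$ by $1+\Omega^2r^2/2$. Finally, $\cN_1=1-v_1^2/2-m_2/r$, and likewise for star 2. Thus
\begin{equation}
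\sqrt{\cD_\parallel\cD_\perp}=\frac Mx\Big[1+\Big(\frac14+\frac\nu3\Big)x\Big],\qquad
\sqrt{\cN_1\cN_2}=1-\Big(\frac34-\frac\nu2\Big)x ,
\end{equation}
and Eq.~\eqref{s:master} becomes Eq.~\eqref{eq:L}.

\subsection{Checks}

\textit{Test-mass limit.} A test body orbits at areal radius $M/x$ with redshift factor $\sqrt{1-3x}$. Multiplying this factor by the field~\eqref{s:tail} gives a prefactor proportional to $1-x$ and the length $l/M=1/x+\ln2z-1-3x/2$. These agree with Eqs.~\eqref{eq:L} and~\eqref{eq:ell} at $\nu=0$.

\textit{Flat space.} For two charges held on circular orbits with $v=r\Omega$, the squared interval between their worldlines at time lag $\tau$ is $r^2-(1+\nu v^2)\tau^2+O(\tau^4)$. Direct exchange is therefore proportional to $\cN_1\cN_2\,e^{-\mu r}/(r\sqrt{1+\nu v^2})$. This expression and Eq.~\eqref{s:master} both give the correction factor $1-(1-\nu)v^2/2$.

\textit{Gauge independence.} In ADM-TT coordinates~\cite{Tichy}, with separation $\tilde r$, the corresponding calculation gives
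\begin{equation}
\frac{dl}{dr_1}=1+U+\frac{m_1^2}{4r_1^2}+\frac{m_2^2}{4r_2^2}-\frac{3m_1m_2}{2\tilde r^2},\qquad
X_1=r_1\Big(1+\frac{m_2}{\tilde r}\Big)+\frac{m_1^2}{4r_1}+\frac58m_1v_1^2 .
\end{equation}
Hence $\ell=\tilde r+M\ln(2\mu\tilde r)+Mx\,(-\frac14+\frac{13}{8}\nu)$. For circular orbits the two separations are related by $r-\tilde r=Mx\,(\frac14+\frac{29}{8}\nu)$, so this equals Eq.~\eqref{s:ellr}.

\section{Frequency-domain phase}
\label{s:phase}

Write $L_{\rm int}=\nu MxY$. Equations~\eqref{eq:L} and~\eqref{eq:ell} give
\begin{equation}
Y=Y_0\,(1+c_1x),\qquad Y_0=\mathcal C\,z^{-\mb}e^{-z},\qquad
c_1=-1+\frac\nu6+\mb\Big(\frac32-\frac{37}{12}\nu-\frac{\nu^2}{9}\Big).
\end{equation}
With $D=x\,d/dx$, we have $DY=[z+\mb+O(x)]\,Y$ and $D^2Y=[z^2+(2\mb-1)z+O(1)]\,Y$.

Along the circular sequence $dE=\Omega\,dJ$~\cite{FUS}, and $E-\Omega J$ equals minus the on-shell Lagrangian. At fixed $\Omega$, therefore, $\delta(E-\Omega J)=-L_{\rm int}$, and
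\begin{equation}
\delta E=-\Big(1-\frac23D\Big)L_{\rm int}=-\frac{\nu Mx}{3}\,(1-2D)\,Y .
\end{equation}
In GR, $dE/dx=-\frac12\nu M[1-(\frac32+\frac\nu6)x+O(x^2)]$~\cite{Blanchet}. It follows that
\begin{align}
\delta\ln\Big|\frac{dE}{dx}\Big|
&=\frac23\Big[1+\Big(\frac32+\frac\nu6\Big)x+O(x^2)\Big](1-D-2D^2)\,Y\nonumber\\
&=-\frac23\Big[2z^2+(4\mb-1)z+2\mb\Big(\frac32+\frac\nu6\Big)z+O(1)\Big]Y .
\label{s:dE}
\end{align}

The change in the GW flux $\mathcal F$ is smaller by one power of $z$, so we need it only at leading order. The extra attraction is $\mu L_{\rm int}$. At fixed $\Omega$, the Newtonian radial equation gives $3\nu M\Omega^2\delta r=\mu L_{\rm int}$, or $\delta r/r=zY/3$. Since the quadrupole flux scales as $r^4$,
\begin{equation}
\delta\ln\mathcal F=\frac43\,\big[z+O(1)\big]\,Y .
\label{s:dF}
\end{equation}
The overlapping tails also carry energy and stress. These occupy a tube of length $r$ and cross section of order $r/\mu$, and their volume integrals are at most of order $zL_{\rm int}$. They change the quadrupole moment by a relative amount of order $zxY=\mb Y$, which lies within the error term of Eq.~\eqref{s:dF}.

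Energy balance gives $dt/dx=-(dE/dx)/\mathcal F$, whose GR value is~\cite{Blanchet}
\begin{equation}
\frac{dt}{dx}=\frac{5M}{64\nu x^5}\Big[1+\Big(\frac{743}{336}+\frac{11}{4}\nu\Big)x-4\pi x^{3/2}+O(x^2)\Big].
\end{equation}
We multiply this by the difference of Eqs.~\eqref{s:dE} and~\eqref{s:dF} and use $zx=\mb$. The result is
\begin{equation}
\Delta\frac{dt}{dx}=-\frac{5M}{96\nu x^5}\,Y_0\,\big[2z^2+\kappa z-8\pi\mb^{3/2}z^{1/2}+O(1)\big],
\label{s:chirp}
\end{equation}
where
\begin{equation}
\kappa=1+4\mb+2\mb\Big(c_1+\frac32+\frac\nu6+\frac{743}{336}+\frac{11}{4}\nu\Big).
\end{equation}
This is the coefficient in Eq.~\eqref{eq:P}. For $\mb\to0$ at fixed $z$, the Newtonian forms of Eqs.~\eqref{s:dE} and~\eqref{s:dF} give $(1+D)(1+2D)e^{-z}=(2z^2+z+1)e^{-z}$, which fixes the constant that we keep in $P$.

In the stationary-phase approximation, $d\Psi/d\Omega=2t$. Choosing the integration constants so that $\Delta\Psi$ vanishes at early times, we obtain
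\begin{equation}
\Delta\Psi=\frac2M\int_0^x\big(x^{3/2}-x'^{\,3/2}\big)\,\Delta\frac{dt}{dx'}\,dx'
=\frac{5\,\mathcal C}{48\nu}\int_z^\infty\Big(\frac{y^{3/2}}{\mb^{5/2}}-\frac{x^{3/2}y^3}{\mb^4}\Big)\,y^{-\mb}e^{-y}P(y)\,dy ,
\end{equation}
with $y=\mb/x'$. Integrating term by term gives Eq.~\eqref{eq:phase}. The kernel has one sign, so the relative error remains $O(x^2)$.

\section{Excluded ranges}
\label{s:excl}

\subsection{Bennu}

The average of $e^{-\mu d}/d$ over a sphere of radius $r$, for a source at radius $s<r$, is $(e^{-\mu r}/r)\sinh(\mu s)/(\mu s)$. Integrating over the body and differentiating with respect to $r$ gives Eq.~\eqref{eq:Meff}. The first inequality of Eq.~\eqref{eq:ratio} follows from $g'(y)=-ye^{-y}<0$. The second holds because the middle expression increases with $F$ when $g(\mu r_n)>g(\mu r_f)$.

A measured limit $\mathcal R<1+\epsilon$ thus excludes every $\mu$ for which
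\begin{equation}
H(\mu)\equiv g(\mu r_n)-(1+\epsilon)\,g(\mu r_f)>3\epsilon .
\end{equation}
The derivative $dH/d\mu=\mu\,[(1+\epsilon)r_f^2e^{-\mu r_f}-r_n^2e^{-\mu r_n}]$ changes sign once, from positive to negative. The excluded set is therefore an interval, and it suffices to test two endpoints.

For $r_n=1.5\,$km, $r_f=7\,$km and $\epsilon=2.2\times10^{-3}$, the threshold is $3\epsilon=6.6\times10^{-3}$. We find $H=6.8\times10^{-3}$ at $\lambda_s=0.212\,$km and $H=8.2\times10^{-3}$ at $\lambda_s=45\,$km. The lower endpoint corresponds to $a=\lambda_s^2/6=7.5\times10^3\,\mathrm m^2$.

For $\epsilon=2.2\times10^{-2}$, the threshold is $0.066$. In that case $H=0.073$ at $0.35\,$km and $H=0.090$ at $12\,$km.

\subsection{The Moon}

For $\lambda_s\le10^4\,$km, the Yukawa force across the Earth--Moon distance is below $10^{-12}$ of gravity. Hence $\mathcal R-1\ge Fg(\mu r_n)/3$ to the accuracy needed, with $r_n=1850\,$km.

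For $\lambda_s\ge150\,$km, the inequality $F\ge1$ already gives $\mathcal R-1>1.9\times10^{-5}$.

For $25\,\mathrm{km}\le\lambda_s\le150\,$km, we use the fact that the Moon contains a ball of radius $R_0=1725\,$km in which the density exceeds half the lunar mean~\cite{Wieczorek}. With $y=\mu R_0\ge11.5$,
\begin{equation}
F\ge0.48\,\frac{3(y\cosh y-\sinh y)}{y^3}\ge0.72\,\frac{(y-1)\,e^y}{y^3}.
\end{equation}
In this range $(y-1)(1+\mu r_n)\ge y^2$, so
\begin{equation}
\mathcal R-1\ge0.24\,\frac{\lambda_s}{R_0}\,e^{-125\,\mathrm{km}/\lambda_s}.
\end{equation}
The right side increases with $\lambda_s$ and equals $2.3\times10^{-5}$ at $25\,$km. Both lower bounds exceed the tolerance of $10^{-5}$, which excludes the whole interval from $25$ to $10^4\,$km.

\end{document}
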